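\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}[theorem]{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\vec 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Mult}{\mathsf{Mult}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Optimal error rates for robust approximate message passing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how accurately approximate message passing (AMP) can be simulated when an unknown $\eps n\times\eps n$ principal minor of its random input is adversarially corrupted. For polynomial denoisers of degree $k$, or Lipschitz denoisers ($k=1$), a few packing semidefinite programs recover all iterates with mean squared error $O(\eps\log^{k-1}\frac1\eps)$, in nearly linear time when $\eps$ is constant. The best previous bounds for $T$ iterations were $O(\eps\log^{k^T}\frac1\eps)$ and, in the Lipschitz case, $O(\eps\log\frac1\eps)$. We prove a matching lower bound against low-degree polynomials. We also show that with unlimited computation the optimal error is $\Theta(\eps^2\log^{2k}\frac1\eps)$.
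\end{abstract}

\tableofcontents

\section{Introduction}

Approximate message passing (AMP) alternates multiplication by a random matrix $X$ with entrywise nonlinear maps called denoisers \cite{Bol14,DMM09,BM11}. It gives the best known algorithms for several random optimization problems, including non-negative PCA \cite{MR16} and the Sherrington--Kirkpatrick (SK) model \cite{Mon21}. Its analysis relies on the randomness of $X$, and a small structured perturbation can ruin its output.

Ivkov and Schramm \cite{IS24} showed that the output of AMP on $X$ can still be approximated after an adversary rewrites an $\eps n\times \eps n$ principal minor. Their algorithm, a semidefinite program (SDP) from the local statistics hierarchy of \cite{BMR21}, has normalized squared error $\sqrt\eps\,\mathrm{polylog}(n)$. They asked whether this rate is tight. They later reduced it to $\eps\,\mathrm{polylog}(1/\eps)$ with a spectral algorithm \cite{IS25}, and asked whether the dependence on the number of iterations is optimal. To our knowledge no lower bound has been proved in this corruption model. We address two questions.
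\begin{center}\em
What is the smallest error with which AMP can be simulated robustly?\\
Can an efficient algorithm attain it?
\end{center}
We answer the first up to constant factors. The answer to the second is no for low-degree polynomials, and we give an efficient algorithm that matches our lower bound for them.

\subsection{Our results}

Write $\av u=\frac1n\sum_iu_i$ for $u\in\R^n$.

\begin{definition}[Input and corruption]
The matrix $X\in\R^{n\times n}$ is symmetric. Its entries on and above the diagonal are independent with mean $0$ and variance $1/n$, and $\sqrt nX_{ij}$ is $O(1)$-subgaussian. A symmetric matrix $Y$ is an \emph{$\eps$-corruption} of $X$ if $Y-X$ is supported on $S\times S$ for some set $S$ of size $\eps n$. We take $\eps n$ to be an integer.
\end{definition}

\begin{definition}[AMP of order $k$]\label{def:amp}
Fix $T$ and denoisers $f_t:\R^t\to\R$ for $1\le t\le T$, applied entrywise, and put $f_0=1$. The iterates are
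\begin{equation}\label{eq:amp}
m^t=f_t(x^1,\dots,x^t),\qquad x^{t+1}=Xm^t-\sum_{j=1}^tb_{tj}\,m^{j-1}.
\end{equation}
The algorithm has \emph{order $k$} if either
\begin{itemize}
\item the $f_t$ are polynomials of degree at most $k$ and $b_{tj}=\E\av{\partial_jf_t(x^1,\dots,x^t)}$, or
\item $k=1$, the $f_t$ are Lipschitz, and the $b_{tj}$ are any bounded deterministic numbers.
\end{itemize}
The \emph{error} of estimates $\hat x^t,\hat m^t$ is $\max_{t\le T}\frac1n(\|\hat x^t-x^t\|^2+\|\hat m^t-m^t\|^2)$.
\end{definition}

Deterministic Onsager coefficients $b_{tj}$ are the convention of \cite{IS25}. Remark~\ref{rem:emp} treats the empirical ones used in \cite{IS24}. Constants $C,c>0$ may depend on the AMP algorithm and the subgaussian parameter, but never on $n$ or $\eps$.

\begin{theorem}[Main theorem]\label{thm:main}
Fix an AMP algorithm of order $k$. With probability $1-o(1)$ over $X$, the following hold for all $\eps\in[\frac1n,\frac12]$ and all $\eps$-corruptions $Y$ of $X$.
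\begin{enumerate}
\item[(i)] Given $Y$ and $\eps$, a polynomial-time algorithm has error at most $C\eps\log^{k-1}\frac1\eps$. It has a randomized implementation running in time $\tilde O(n^2/\eps^6)$.
\item[(ii)] Given $Y$ and $\eps$, an exponential-time algorithm has error at most $C\eps^2\log^{2k}\frac1\eps$.
\end{enumerate}
\end{theorem}

Both rates are tight, in the following senses.

\begin{theorem}[Statistical lower bound]\label{thm:stat}
Let $X$ be Gaussian, $\eps\le c$ and $\eps n\to\infty$. Take $T=2$, $f_1(y)=y^k$ and $f_2(y,z)=y^{k-1}z$. There is an $\eps$-corruption $Y$ of $X$ on which every estimator has error at least $c\,\eps^2\log^{2k}\frac1\eps$ with probability $1-o(1)$.
\end{theorem}

\begin{theorem}[Low-degree lower bound]\label{thm:ld}
Let $X$ be Gaussian and $Cn^{-1/2}\log n\le\eps\le c$. Take $T=1$ and $f_1(y)=y^k$. There is a random matrix $Y$, which is an $\eps$-corruption of $X$ with probability $1-e^{-c\eps n}$, such that every polynomial map $\hat m$ of degree at most $c\,(\eps^2n/\log^2\frac1\eps)^{1/16}$ satisfies
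\[
\tfrac1n\,\E\|\hat m(Y)-m^1\|^2\ge c\,\eps\log^{k-1}\tfrac1\eps .
\]
\end{theorem}

The table compares the error bounds.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
& Lipschitz & degree $k$ & time\\\hline
\cite{IS24} & $\sqrt\eps\,\mathrm{polylog}(n)+\delta$ & $\sqrt\eps\,\mathrm{polylog}(n)$ & $n^{C(T,k,\delta)}$\\
\cite{IS25} & $\eps\log\frac1\eps$ & $\eps\log^{k^T}\frac1\eps$ & $O(\eps n^3\log n)$\\
Theorem~\ref{thm:main}(i), tight for low degree & $\eps$ & $\eps\log^{k-1}\frac1\eps$ & $\tilde O(n^2/\eps^6)$\\
Theorem~\ref{thm:main}(ii), tight & $\eps^2\log^2\frac1\eps$ & $\eps^2\log^{2k}\frac1\eps$ & exponential
\end{tabular}
\end{center}
In particular, the exponent of the logarithm does not depend on $T$. Since $\|X\|=O(1)$, a Lipschitz algorithm such as those for non-negative PCA and the SK model loses only $O(\sqrt\eps)$ in normalized objective value, compared with $O(\sqrt{\eps\log(1/\eps)})$ in \cite{IS25}.

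The SDP of \cite{IS24} is not told the denoisers. It sees only low-order statistics of the pair $(X,m^T)$. Whether a fast algorithm can work from this information is asked in \cite{IS25}. For polynomial denoisers it can, at the same rates.

\begin{corollary}[Local statistics suffice]\label{cor:box}
For every $k$, $T$ and law of $X$, there are $O_{k,T}(1)$ vector-valued polynomials $\mu(X)$ of degree at most $(2k)^T$ with the following property. For every $T$-step AMP algorithm with polynomial denoisers of degree at most $k$, the guarantees of Theorem~\ref{thm:main} for $m^T$ can be achieved knowing only the numbers $\frac1n\E[\mu(X)^\top m^T]$ in place of the denoisers.
\end{corollary}

\subsection{Relationship to prior work}

\paragraph{Robust AMP.}
The closest work is \cite{IS25}, which deletes rows and columns until $Y$ has bounded norm and then runs AMP with clipped iterates. We borrow the clipping, and the basic induction in Lemma~\ref{lem:prop}(a). The recent paper \cite{IS26} treats spiked matrices, with error $\eps\,\mathrm{polylog}(1/\eps)$; we do not consider spikes. The paper \cite{HHMRS26} studies robust belief propagation on sparse graphs.

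\paragraph{Robust mean estimation.}
Our SDP reweights rows subject to a bound on their second moment matrix. This program comes from robust mean estimation \cite{DKKLMS16,CDG19}. The new step is to apply it to the columns in each level set of the current iterate, where it gives much stronger conclusions.

\paragraph{Analysis of AMP.}
We use tree expansions as in \cite{BLM15,IS24}, and Corollary~\ref{cor:box} is in the spirit of the tree bases of \cite{JP24}. Leave-one-out arguments for AMP appear in \cite{BHX25}. We leave out a linear number of coordinates, uniformly over the choice of those coordinates. The Wick products in Appendix~\ref{app:stab} come from free probability over the diagonal matrices \cite{Shl96}.

\paragraph{Low-degree estimation.}
Theorem~\ref{thm:ld} uses the cumulant bound of Schramm and Wein \cite{SW22}. Our count of cumulants follows the approach of Sohn and Wein \cite{SW25} to the spiked Wigner model. Such bounds are standard evidence of computational hardness, but they do not rule out every polynomial-time algorithm.

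\subsection{Discussion and open problems}

Our constants depend on $T$, and it would be interesting to bound them uniformly in $T$ for particular algorithms. Our lower bounds concern specific algorithms of each order, although for $k=1$ Theorem~\ref{thm:ld} applies to $x^1=X\one$, the first iterate of every AMP algorithm. The optimal rates for spiked matrices remain open. The restriction $\eps\gtrsim n^{-1/2}$ in Theorem~\ref{thm:ld} is natural, because efficient algorithms do better below that scale (Remark~\ref{rem:small}).

\paragraph{Organization.}
Section~\ref{sec:over} outlines the proofs and Section~\ref{sec:pre} sets notation. Section~\ref{sec:alg} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:box}, and Section~\ref{sec:lb} proves the lower bounds. The appendices establish the properties of $X$ used in Section~\ref{sec:alg}.

\section{Proof overview}\label{sec:over}

Let $\Delta=Y-X$ and $\ell=\log\frac1\eps$. We run AMP with clipped denoisers, and replace multiplication by $X$ with a robust routine.

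\paragraph{Robust multiplication.}
A bound $\|\Delta\|=O(1)$ gives only $\|\Delta u\|^2\lesssim\|u_S\|^2$. This can be as large as $\eps n\ell^k$, since the adversary may choose $S$ where $u$ is largest. But the large entries of $u$ lie in a small set $H$ that we know, and the columns of $X$ indexed by $H$ are nearly orthonormal. The clean rows already account for almost all of the Gram matrix of these columns, which leaves little room for the corrupted rows. An SDP therefore finds $O(\eps n)$ rows outside of which $\Delta$, restricted to the columns $H$, has norm at most about $(|H|/n)^{1/4}$. We do not discard the rows found. A second SDP selects $O(\eps n)$ columns, and we discard only the intersection. Summing over the level sets of $u$ gives squared error $O(\eps n)$ with no logarithm.

\paragraph{Errors are amplified only once.}
The clipped denoisers have Lipschitz constant $O(\ell^{(k-1)/2})$. A naive induction pays this factor at every step. It is really incurred only on the few coordinates where an iterate is large, and the adversary can indeed place its errors there. We show that after one more multiplication by $X$ a sparse error spreads out and avoids every small set. Its echo on its own support is cancelled by the Onsager term. From then on it is amplified by averages of the derivatives of the denoisers, which are $O(1)$.

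\paragraph{Lower bounds.}
For the statistical bound, the adversary erases the signs of a few unusually large Gaussian coordinates of $X$. For the low-degree bound, it takes about $\eps n/\ell$ rows whose sums are near $\pm\sqrt\ell$ and makes those sums look typical, spreading the change over $\Theta(\eps n)$ hidden columns. Finding these rows amounts to recovering a spike below the spectral threshold, and each missed row costs about $\ell^k$.

\section{Preliminaries}\label{sec:pre}

For $A\subseteq[n]$, let $P_A$ be the coordinate projection, $u_A=P_Au$ and $X_{AB}=P_AXP_B$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm. We write $u^{\circ p}$ for the entrywise power, and $\av D=\frac1n\tr D$ for a diagonal matrix $D$. The map $[\,\cdot\,]_M$ clips every entry to $[-M,M]$. We abbreviate $f_t(x)=f_t(x^1,\dots,x^t)$ and $|x_i|=\max_{t\le T}|x_i^t|$. Throughout,
\[
\Delta=Y-X,\qquad \ell=\log\tfrac1\eps,\qquad \Lambda=\ell^{(k-1)/2},\qquad \rho(\delta)=C_0\sqrt{\delta\log(e/\delta)},
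\]
where $C_0$ is a large constant. The function $\rho$ is increasing on $(0,1]$.

\begin{definition}[Override]
An \emph{$R$-override at level $M$} is a sequence $(\tilde x^t,\tilde m^t)_{t\le T}$ such that $\tilde x^{t+1}=X\tilde m^t-\sum_{j\le t}b_{tj}\tilde m^{j-1}$, and
\[
\tilde m^t_i=f_t([\tilde x]_M)_i\ \text{ for } i\notin R,\qquad |\tilde m^t_i|\le M^{k+1}\ \text{ for } i\in R.
\]
The values on $R$ may depend on $X$ arbitrarily.
\end{definition}

We use two results from the literature.

\begin{theorem}[Hanson--Wright \cite{RV13}]
If $w$ has independent, centered, $O(1)$-subgaussian entries, then $\Pr[|w^\top Qw-\E w^\top Qw|>s]\le2\exp(-c\min\{s^2/\|Q\|_F^2,\ s/\|Q\|\})$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.2]{SW22}, in cumulant form}]\label{thm:sw}
Suppose we observe $\Theta+Z$, where $Z$ is a standard Gaussian vector independent of $\Theta$. Let $\phi$ be a scalar function of $\Theta$. Every polynomial $p$ of degree at most $d_*$ satisfies
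\[
\E(p(\Theta+Z)-\phi)^2\ge\E\phi^2-\sum_{|\alpha|\le d_*}\kappa_\alpha^2/\alpha!,
\]
where $\kappa_\alpha$ is the joint cumulant of $\phi$ and $\alpha_j$ copies of each coordinate $\Theta_j$.
\end{theorem}

\section{Robust AMP recovery at the optimal rates}\label{sec:alg}

\subsection{Description of the algorithm}

As in \cite{IS24}, we first isolate the properties of $X$ that we need. In the rest of the section the argument is deterministic.

\begin{definition}[Reasonable sample]
The matrix $X$ is \emph{reasonable} if the following hold, for suitable constants $C_0,C_1,C,\gamma,\delta_0>0$.
\begin{enumerate}
\item[(R1)] \emph{Restricted isometry.} If $\delta\in[\frac1n,1]$ and $|A|,|B|\le\delta n$, then $\|X_{AB}\|\le\rho(\delta)$ and $\|(X^2-\Id)_{AA}\|\le\rho(\delta)$. In particular $\|X\|\le C_0$.
\item[(R2)] \emph{Gaussian tails.} For all $t\le T$ and nonempty $A$, $\|x_A^t\|^2\le C_1|A|\log(en/|A|)$.
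\item[(R3)] \emph{Sparse stability} (required only for polynomial denoisers). Let $\delta\le\delta_0$ with $\delta n$ a positive integer, let $M=\delta^{-\gamma}$, and let $|R|\le\delta n$. For every $R$-override at level $M$, set $\omega=\delta^3\sqrt n+\max_t\|(\tilde m^t-m^t)_R\|$. Then for all $t\le T$,
\[
\|\tilde x^t-x^t\|+\|\tilde m^t-m^t\|\le C\omega,\qquad \|(\tilde x^t-x^t)_R\|\le M^{-k-1}\omega .
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reason}
The matrix $X$ is reasonable with probability $1-o(1)$.
\end{lemma}

The proof is in Appendices~\ref{app:conc} and~\ref{app:stab}. From now on $X$ is reasonable. We may assume that $\eps$ is below a small constant, since otherwise the zero estimate suffices by (R2).

For a nonempty set $H\subseteq[n]$, let $y_i\in\R^H$ be row $i$ of $Y$ restricted to $H$. Consider the packing SDP
\begin{equation}\label{eq:sdp}
\max\ \sum_{i=1}^n p_i\qquad\text{subject to}\qquad 0\le p_i\le1,\qquad \sum_{i=1}^np_i\,y_iy_i^\top\preceq\big(1+\rho(|H|/n)\big)\Id .
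\end{equation}
By (R1), the indicator of $S^c$ is feasible, so the optimum is at least $(1-\eps)n$. Take any feasible $p$ of value at least $(1-2\eps)n$, and put $F(H)=\{i:p_i<\frac12\}$. Then $|F(H)|\le4\eps n$. Set $F(\emptyset)=\emptyset$.

\begin{algo}[Robust multiplication]\label{alg:mult}
Given $u\in\R^n$, let $H_0=\{i:|u_i|\le1\}$ and $H_j=\{i:2^{j-1}<|u_i|\le2^j\}$ for $j\ge1$. Compute $F_j=F(H_j)$ and $F_j'=F(F_j)$. Output
\[
\Mult(u)=\sum_{j\ge0}\big(Y-Y_{F_jF_j'}\big)u_{H_j}.
\]
\end{algo}

\begin{algo}[Robust AMP]\label{alg:amp}
Let $M_0=K_0\sqrt\ell$ for a large constant $K_0$. Starting from $\hat m^0=\one$, compute
\[
\hat x^{t+1}=\Mult(\hat m^t)-\sum_{j=1}^tb_{tj}\hat m^{j-1},\qquad \hat m^{t+1}=f_{t+1}([\hat x]_{M_0}).
\]
\end{algo}

\subsection{Analysis of robust multiplication}

\begin{lemma}\label{lem:filter}
If $|H|=hn$ and $F=F(H)$, then $\|P_{F^c}\Delta P_H\|^2\le C\rho(\max\{h,\eps\})$.
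\end{lemma}
\begin{proof}
It suffices to bound $\|P_{F^c}\Delta v\|$ for a unit vector $v$ supported on $H\cap S$. Rows outside $S$ are uncorrupted, and $p_i\ge\frac12$ outside $F$. So the matrix constraint gives
\[
\sum_{i\notin S}p_i(Xv)_i^2+\tfrac12\|(Yv)_{S\setminus F}\|^2\le1+\rho(h).
\]
By (R1), $\|Xv\|^2\ge1-\rho(\eps)$, and any $\eps n$ entries of $Xv$ have squared norm at most $\rho(\eps)^2$. The weights $1-p_i$ lie in $[0,1]$ and sum to at most $2\eps n$. Hence
\[
\sum_{i\notin S}p_i(Xv)_i^2\ge\|Xv\|^2-\|(Xv)_S\|^2-\sum_i(1-p_i)(Xv)_i^2\ge1-\rho(\eps)-3\rho(\eps)^2 .
\]
It follows that $\|(Yv)_{S\setminus F}\|^2\le C\rho(\max\{h,\eps\})$. Finally, $P_{F^c}\Delta v=(Yv)_{S\setminus F}-(Xv)_{S\setminus F}$, and the last vector has norm at most $\rho(\eps)$.
\end{proof}

\begin{lemma}\label{lem:mult}
For every $u\in\R^n$, the vector $\xi=\Mult(u)-Xu$ has at most $C\eps n\log(2+\|u\|_\infty)$ nonzero entries, and
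\[
\|\xi\|\le C\sqrt{\eps n}\,\big(1+\av{u^{\circ6}}^{1/5}\big).
\]
\end{lemma}
\begin{proof}
Fix a level $j$, drop it from the notation, and write $|H|=hn$. Then
\begin{equation}\label{eq:split}
Y-Y_{FF'}-X=P_{F^c}\Delta+P_F\Delta P_{(F')^c}-X_{FF'} .
\end{equation}
The range of this matrix is supported on $S\cup F$, which proves the first claim.

After multiplication on the right by $P_H$, each term in \eqref{eq:split} has norm at most $C\rho(\max\{h,\eps\})^{1/2}\le C\max\{h,\eps\}^{1/5}$. For the first term this is Lemma~\ref{lem:filter}. For the second it is Lemma~\ref{lem:filter} applied to the set $F$, together with the symmetry of $\Delta$. For the third it is (R1).

Each term reads only the entries of $u_H$ in $S\cup F'$. These have norm at most $2^j\sqrt{5\min\{h,\eps\}n}$. Since $\max\{h,\eps\}^{1/5}\min\{h,\eps\}^{1/2}\le h^{1/5}\eps^{1/2}$, level $j$ contributes at most $C2^jh_j^{1/5}\sqrt{\eps n}$ to $\|\xi\|$. Now sum over $j$, using $h_0\le1$ and $h_j\le2^{-6(j-1)}\av{u^{\circ6}}$ for $j\ge1$.
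\end{proof}

\subsection{Propagation of errors}

By (R2), the $j$th largest of the numbers $|x_i|$ is at most $C\sqrt{\log(en/j)}$. So $\frac1n\sum_i|x_i|^p\le C_p$ for each fixed $p$, and if $K_0$ is large enough then
\begin{equation}\label{eq:tail}
\sum_{i:\,|x_i|>M_0/2}(1+|x_i|)^{2k}\le\eps^5n .
\end{equation}
In particular, $\|f_t([x]_{M_0})-m^t\|\le\eps^2\sqrt n$. The clipped denoiser $f_t([\,\cdot\,]_{M_0})$ is bounded by $C\ell^{k/2}$ and is $C\Lambda$-Lipschitz. Therefore, for every $A\subseteq[n]$,
\begin{equation}\label{eq:lip}
\|(\hat m^t-m^t)_A\|\le C\Lambda\max_{j\le t}\|(\hat x^j-x^j)_A\|+\eps^2\sqrt n .
\end{equation}

\begin{lemma}\label{lem:prop}
Run Algorithm~\ref{alg:amp} with any routine $\Mult$, and let $\xi^{t+1}=\Mult(\hat m^t)-X\hat m^t$. Put
\[
\Xi=\eps^2\sqrt n+\max_t\|\xi^t\|,\qquad \mathcal E=\max_t\big(\|\hat x^t-x^t\|+\|\hat m^t-m^t\|\big).
\]
\begin{enumerate}
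\item[(a)] We always have $\mathcal E\le C\Lambda^T\Xi$.
\item[(b)] If $\Xi\le\eps^{2/5}\sqrt n$ and the $\xi^t$ are supported on a common set of size at most $\eps^{4/5}n$, then $\mathcal E\le C\Lambda\Xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\|\hat x^{t+1}-x^{t+1}\|\le C\max_{j\le t}\|\hat m^j-m^j\|+\|\xi^{t+1}\|$. Together with \eqref{eq:lip}, this gives (a) by induction. If $k=1$ then $\Lambda=1$ and (b) follows. So assume that the denoisers are polynomials.

Let $\delta=\lceil\eps^{3/4}n\rceil/n$ and $M=\delta^{-\gamma}$. For small $\eps$ we have $\delta^3\le\eps^2$, $M_0\le M$ and $\|\hat m^t\|_\infty\le M^{k+1}$. Let $R$ consist of the supports of the $\xi^t$ and all $i$ with $|\hat x_i|>M_0$. An index of the latter kind has $|x_i|>M_0/2$, or has $|\hat x_i^t-x_i^t|>1$ for some $t$. By \eqref{eq:tail} and (a),
\[
|R|\le\eps^{4/5}n+\eps^5n+C\Lambda^{2T}\eps^{4/5}n\le\delta n .
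\]
Put $\tilde x^t=\hat x^t-\xi^t$. Outside $R$ we have $\tilde x=\hat x$ and no clipping occurs. Thus $(\tilde x^t,\hat m^t)$ is an $R$-override at level $M$. By \eqref{eq:lip} with $A=R$, and the second bound in (R3),
\[
\omega\le C\Lambda\big(\Xi+M^{-k-1}\omega\big).
\]
Since $M$ grows like a power of $1/\eps$, we have $C\Lambda M^{-k-1}\le\frac12$, and so $\omega\le C\Lambda\Xi$. The first bound in (R3) now gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Use Algorithm~\ref{alg:mult}. Since $\|\hat m^t\|_\infty\le C\ell^{k/2}$, Lemmas~\ref{lem:mult} and~\ref{lem:prop}(a) give the preliminary bound $\mathcal E\le\ell^C\sqrt{\eps n}$. So $w=\hat m^t-f_t([x]_{M_0})$ satisfies $\|w\|_\infty\le\ell^C$ and $\av{w^{\circ2}}\le\eps\ell^C$, whence $\av{w^{\circ6}}\le1$. The vector $f_t([x]_{M_0})$ has bounded sixth moment by (R2). Therefore $\av{(\hat m^t)^{\circ6}}\le C$.

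A second application of Lemma~\ref{lem:mult} gives $\Xi\le C\sqrt{\eps n}$, with total support at most $C\eps n\log\ell$. By Lemma~\ref{lem:prop}(b), $\mathcal E^2/n\le C\eps\ell^{k-1}$.

The algorithm solves $O(T\log\ell)$ instances of \eqref{eq:sdp}, each to relative accuracy $\eps$, so it runs in polynomial time. For the faster implementation, write the constraints as $p\ge0$ and $\sum_ip_iA_i\preceq\Id$, where $A_i=(1+\rho(|H|/n))^{-1}y_iy_i^\top\oplus e_ie_i^\top$. These matrices have dimension $O(n)$ and are given in factored form with $O(n^2)$ nonzero entries in total. For such a program, a feasible $(1-\eps)$-optimal point can be found with probability $9/10$ in time $\tilde O(n^2/\eps^6)$ \cite[Section 4.1]{CDG19}. We repeat this $O(\log n)$ times and keep a point with the required value that passes a power-iteration test of the matrix constraint to within a factor $1+\eps$. This slack adds $O(\eps)$ in the proof of Lemma~\ref{lem:filter}, which is harmless.
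\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By exhaustive search, find a set $F$ of size $\eps n$ such that $\|Y_{AB}\|\le\rho(\eps)$ whenever $|A|,|B|\le\eps n$ and $A\cap F=\emptyset$. The set $S$ qualifies by (R1). Taking $A=S\setminus F$ and $B=S$ shows that $\|P_{F^c}\Delta\|\le2\rho(\eps)$.

Let $\Mult$ be multiplication by $\hat X=Y-Y_{FF}$. By \eqref{eq:split} with $F'=F$, the matrix $\hat X-X$ has norm at most $5\rho(\eps)$ and is supported on $(S\cup F)\times(S\cup F)$. Hence each $\xi^t$ is supported on $S\cup F$, and
\[
\|\xi^t\|\le5\rho(\eps)\cdot C\ell^{k/2}\sqrt{2\eps n}\le C\eps\,\ell^{(k+1)/2}\sqrt n .
\]
Lemma~\ref{lem:prop}(b) gives $\mathcal E\le C\eps\ell^k\sqrt n$.
\end{proof}

\begin{remark}[Very small $\eps$]\label{rem:small}
Clip the entries of $Y$ at $C\sqrt{(\log n)/n}$. With high probability this does not affect the entries of $X$, and it ensures $\|\Delta\|\le C\eps\sqrt{n\log n}$. With ordinary multiplication, Lemma~\ref{lem:prop}(a) then gives error $\eps^3n\,\mathrm{polylog}(n)$. This is smaller than $\eps$ once $\eps\le n^{-1/2}/\mathrm{polylog}(n)$.
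\end{remark}

\subsection{Simulation from local statistics}

\begin{proof}[Proof of Corollary~\ref{cor:box}]
Let $\mathcal M_0=\{1\}$, and let $\mathcal M_{t+1}$ be the set of monomials of degree at most $k$ in formal variables $z_\nu$, $\nu\in\mathcal M_t$. These sets are nested. List $\mathcal M_T$ in a compatible order, and use its elements as the denoisers of a single AMP algorithm $\mathcal U$ of order $k$. In $\mathcal U$ the denoiser $\mu$ produces the iterate
\[
z_\mu=X\mu-\sum_\nu\E\av{\partial\mu/\partial z_\nu}\,\nu .
\]
Each $\mu$ has degree at most $k+\dots+k^T\le(2k)^T$ in $X$.

Now take any denoisers $f_t$ of degree at most $k$. Define coefficients $c^t_\mu$ recursively by the formal identity
\[
\sum_{\mu\in\mathcal M_t}c^t_\mu\,\mu=f_t\Big(\sum_\nu c_\nu^0z_\nu,\ \dots,\ \sum_\nu c_\nu^{t-1}z_\nu\Big).
\]
We claim that $m^t=\sum_\mu c^t_\mu\mu$ and $x^{t+1}=\sum_\mu c^t_\mu z_\mu$. Inductively, the first identity is immediate. The second follows from the chain rule, which gives
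\[
\sum_\mu c_\mu^tz_\mu=Xm^t-\sum_{j\le t}b_{tj}\sum_\nu c_\nu^{j-1}\nu=x^{t+1}.
\]

Let $\Gamma_{\mu\nu}=\frac1n\E[\mu^\top\nu]$, which does not depend on the $f_t$. The given statistics form the vector $\Gamma c$, where $c=(c^T_\mu)_\mu$. Let $c'$ be the solution of $\Gamma c'=\Gamma c$ of least norm. Then $\|c'\|\le\|c\|\le C$. Also $(c-c')^\top\Gamma(c-c')=0$, so $m^T=\sum_\mu c'_\mu\mu$ almost surely. Apply Theorem~\ref{thm:main} to $\mathcal U$ and output $\sum_\mu c_\mu'\hat\mu$.
\end{proof}

\section{Lower bounds}\label{sec:lb}

In this section $X_{ij}\sim\mathcal N(0,1/n)$ for $i\le j$.

\subsection{The statistical lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Let $s=\lfloor\eps n/4\rfloor$ and $N=\lceil\eps^{2/3}n\rceil$. The vector $x^1=X\one$ has the law of $\sqrt{1-1/n}\,g+n^{-1/2}g_0\one$, where $g_0,g_1,\dots,g_n$ are independent standard Gaussians. With probability $1-o(1)$, it has at least $\eps^{0.6}n\ge2N+s$ entries exceeding $\sqrt\ell$, and at least $s$ entries in $[-1,1]$. If this fails, the adversary does nothing.

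Using $x^1$ alone, choose sets $U,U'$ of size $s$ and pairs $(i_p,j_p)$ for $p\le N$, all disjoint. Choose them so that $x^1$ exceeds $\sqrt\ell$ on $U$ and on the pairs, and lies in $[-1,1]$ on $U'$. Define
\[
\tau=\frac{\one_U-\one_{U'}}{\sqrt{2s}},\qquad a_p=\frac{e_{i_p}-e_{j_p}}{\sqrt2},\qquad E_p=a_p\tau^\top+\tau a_p^\top,\qquad \zeta_p=\sqrt n\,a_p^\top X\tau .
\]
Viewed as vectors of upper-triangular entries, the $E_p$ are orthonormal. They are orthogonal to the row-sum functionals, because $E_p\one=0$. So, conditionally on $x^1$,
\[
X=X^\circ+n^{-1/2}\sum_p\zeta_pE_p,
\]
where the $\zeta_p$ are independent standard Gaussians, independent of $X^\circ$.

Let $Q$ index the $s$ largest $|\zeta_p|$. Since $s/N\le\eps^{1/3}$, with probability $1-o(1)$ all of these are at least $\sqrt{\ell/3}$. The adversary forms $Y$ by replacing $\zeta_p$ with $|\zeta_p|$ for $p\in Q$. This affects a principal minor of size $4s\le\eps n$.

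Condition on $x^1$, $X^\circ$, all the $|\zeta_p|$, and the $\zeta_p$ with $p\notin Q$. This determines $Y$, while the signs of $\zeta_p$ for $p\in Q$ remain independent and uniform. The coordinate $m^2_{i_p}=(x^1_{i_p})^{k-1}x^2_{i_p}$ depends on these signs only through the term
\[
(x^1_{i_p})^{k-1}\,(2n)^{-1/2}\,\zeta_p\,\tau^\top m^1 .
\]
We have $\tau^\top m^1\ge\sqrt{s/2}\,(\ell^{k/2}-1)$, so this term has absolute value at least $c\sqrt\eps\,\ell^k$. Any estimator errs by at least this much at $i_p$ with probability at least $\frac12$, independently over $p\in Q$. As $s\to\infty$, it does so for at least $s/3$ indices with probability $1-o(1)$. Its error is then at least $c\,\eps^2\ell^{2k}$.
\end{proof}

\subsection{The low-degree lower bound}

Let $a=\sqrt\ell$, and let $r$ be the least power of two that is at least $1/\eps$. Put
\[
s=\lfloor n/(2r)\rfloor,\qquad N=rs\in[n/4,n/2],\qquad q=\frac1{2a^2r},\qquad \lambda^2=\frac1{2N}.
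\]
Let $\chi_l$, for $l\in\mathbb F_2^{\log_2r}$, be the characters of $\mathbb F_2^{\log_2 r}$. We first show that a certain spiked model is hard, and then embed it in $Y$.

\begin{lemma}\label{lem:spike}
Let $\sigma_i$, for $i$ in a set of size at most $N$, equal each of $\pm1$ with probability $q/2$ and $0$ otherwise. Let $w_1,\dots,w_s$ be uniform in $\mathbb F_2^{\log_2r}$, and let the $Z_{i,b,l}$ be standard Gaussians, all independent. We observe
\[
Z_{i,b,l}-\lambda q^{-1/2}\sigma_i\,\chi_l(w_b)\qquad\text{for all } i,\ b\le s,\ l\ne0 .
\]
For any function $\phi$ of $\sigma_1$, every polynomial of degree at most $d_*=c(q^2N)^{1/16}$ in the observations has mean squared error at least $\frac12\mathrm{Var}(\phi)$.
\end{lemma}
\begin{proof}
Normalize $\phi$ to have mean $0$ and variance $1$. Put $u_i=q^{-1/2}\sigma_i$ and $K=\sqrt{2/q}$. Then $|u_i|,|\phi|\le K$ and $r\le K^2$. The signal determines $\sigma_1$, because $\sum_{l\ne0}\chi_l(w_b)\in\{r-1,-1\}$ and $r\ge4$. By Theorem~\ref{thm:sw}, and since $\kappa_0=0$, it suffices to prove $\sum_{1\le|\alpha|\le d_*}\kappa_\alpha^2\le\frac12$.

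View $\alpha$ as a bipartite multigraph on row vertices $i$ and block vertices $b$, with $d$ edges coloured by $l$. Call row $1$ the root. By independence, $\kappa_\alpha=0$ unless the graph is connected and contains the root. Let $V$ be its vertex set, and let $\nu=d-|V|+1$. Let $\deg^+$ denote the degree, increased by one at the root to account for $\phi$. Then
\begin{equation}\label{eq:deg}
\sum_{v\in V}(\deg^+v-2)=2\nu-1 .
\end{equation}

The cumulant is a sum over partitions $\pi$ of $\{\phi\}\cup\{\text{edges}\}$. Each term is $\pm(|\pi|-1)!$ times the product of the moments of the parts, and each moment factors over vertices. A term vanishes if some part meets some vertex exactly once, or if the colours of some part at some block vertex do not sum to zero. Suppose $\kappa_\alpha\ne0$. Then $\deg^+v\ge2$ for all $v$, so $\nu\ge1$, and the colours at each block vertex sum to zero.

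Call a vertex \emph{branching} if it is the root or has degree at least $3$. By \eqref{eq:deg} there are at most $2\nu$ branching vertices. The edges therefore split into at most $3\nu-1$ paths that join branching vertices and have no branching vertex in their interior. In a nonvanishing term, each path lies within one part. So the coefficients $(|\pi|-1)!$ of the nonvanishing terms sum to at most $(3\nu)^{3\nu}$. In each term, a block vertex contributes a factor $0$ or $1$, and a row vertex $v$ contributes at most $K^{\deg^+v-2}$ in absolute value. Hence
\[
\kappa_\alpha^2\le\lambda^{2d}(3\nu)^{6\nu}\prod_{v\text{ row}}K^{2(\deg^+v-2)} .
\]

An unlabelled graph is specified by the number of branching vertices and the endpoints and lengths of the paths. As $\nu\le d$, there are at most $(2d)^{10\nu}$ choices. A non-root row vertex has at most $N$ labels. A block vertex $v$, together with the colours of its edges, has at most $sr^{\deg v-1}\le NK^{2(\deg v-2)}$ choices. Using $|V|-1=d-\nu$ and \eqref{eq:deg},
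\[
\sum_{1\le|\alpha|\le d_*}\kappa_\alpha^2\le\sum_{d=1}^{d_*}\sum_{\nu\ge1}\lambda^{2d}N^{d-\nu}(3d)^{16\nu}K^{4\nu}\le\sum_{d\ge1}2^{-d}\sum_{\nu\ge1}\Big(\frac{4(3d_*)^{16}}{q^2N}\Big)^{\nu}\le\frac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ld}]
Fix disjoint sets $I,J\subseteq[n]$ of size $N$. Split $J$ into $s$ blocks, each identified with $\mathbb F_2^{\log_2r}$. Choose a uniform point $w_b$ in each block, and let $\tau\in\{0,1\}^J$ be the indicator of these points. Let $B$ be the $I\times J$ block of $\sqrt nX$, and let $g=B\one/\sqrt N$, a standard Gaussian vector.

\emph{The adversary.} Let $\varphi$ be the standard Gaussian density and $\theta=q/(2-2q)\le\eps$. Independently for each $i\in I$, if $|g_i\mp a|\le1$, set $\sigma_i=\pm1$ with probability $\theta\varphi(g_i\mp a)/\varphi(g_i)$. In all other cases set $\sigma_i=0$. This is a valid probability, since $\theta e^{a^2/2+a}\le1$ for $a>2$. Form $Y$ by replacing $B$, and symmetrically its transpose, with
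\[
B'=B-\frac{a\sqrt N}{s}\,\sigma\tau^\top .
\]
We have $s\le\eps n/2$ and $\E\|\sigma\|_0\le\eps n/8$. By a Chernoff bound, $Y$ is an $\eps$-corruption with probability $1-e^{-c\eps n}$.

\emph{What the row sums reveal.} The normalized row sums of $B'$ are $h=g-a\sigma$. If $|h_i|>1$ then $\sigma_i=0$. For $|h_i|\le1$, the joint density of $(h_i,\sigma_i)$ is $\varphi(h_i)$ at $\sigma_i=0$, and $\theta\varphi(h_i)$ at each of $\sigma_i=\pm1$. So, given $h$, the $\sigma_i$ with $i\in I'=\{i:|h_i|\le1\}$ are independent and have exactly the law in Lemma~\ref{lem:spike}.

\emph{Reduction to the lemma.} Expand each row of $B'$ in an orthonormal basis consisting of $\one/\sqrt N$, block-constant vectors orthogonal to $\one$, and the vectors $\chi_l/\sqrt r$ on each block for $l\ne0$. The first coordinate is $h_i$. The block-constant coordinates are unchanged by the adversary, because $\tau$ has the same sum on each block. The remaining coordinates are
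\[
Z_{i,b,l}-\frac a{\sqrt s}\,\sigma_i\chi_l(w_b)=Z_{i,b,l}-\lambda q^{-1/2}\sigma_i\chi_l(w_b),
\]
where the $Z_{i,b,l}$ are standard Gaussians independent of $g,\sigma,w$.

Condition on $h$, the block-constant coordinates, the rows of $B'$ outside $I'$, and all entries of $X$ outside $B$ and its transpose. Then $Y$ is an affine function of the observations in Lemma~\ref{lem:spike}. For $i\in I'$ the target is a function of $\sigma_i$:
\[
m_i^1=\big(c_i+\sqrt{N/n}\,(h_i+a\sigma_i)\big)^k,\qquad\text{where } c_i=\sum_{j\notin J}X_{ij}.
\]
Suppose $|c_i|\le1$. Then $|m^1_i|\le2^k$ when $\sigma_i=0$, and $m_i^1\ge(a/2-2)^k$ when $\sigma_i=1$. So the conditional variance of $m_i^1$ is at least $cqa^{2k}$. The event $\{|h_i|\le1,\ |c_i|\le1\}$ has probability at least $c$. By Lemma~\ref{lem:spike},
\[
\E\|\hat m(Y)-m^1\|^2\ge cNqa^{2k}\ge cn\,\eps\ell^{k-1}.
\]
The degree bound follows from $q^2N\ge c\,\eps^2n/\ell^2$.
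\end{proof}

\appendix

\section{Concentration estimates}\label{app:conc}

For $R\subseteq[n]$, write $X'=P_{R^c}XP_{R^c}$ and $G=P_{R^c}XP_R$. These matrices are independent.

\begin{lemma}\label{lem:cav}
Let $\eta\in[\frac1n,1]$ and $|R|\le\eta n$. Let the matrix $N$ and the vector $y$ be functions of $X'$. With probability at least $1-(e/\eta)^{-10\eta n}$,
\[
\big\|G^\top NG-\tfrac1n\tr(P_{R^c}N)\,P_R\big\|\le C\sqrt{\eta\log(e/\eta)}\,\|N\|,\qquad \|G^\top y\|\le C\sqrt{\eta\log(e/\eta)}\,\|y\| .
\]
\end{lemma}
\begin{proof}
Condition on $X'$, and fix unit vectors $v,v'$ supported on $R$. Then $v^\top G^\top NGv'$ is a quadratic form in the entries of $G$, with mean $\frac1n\tr(P_{R^c}N)\,v^\top v'$. Its matrix has operator norm at most $\|N\|$ and Frobenius norm at most $\sqrt n\|N\|$. By Hanson--Wright, it deviates by $s\|N\|$ with probability at most $2e^{-cn\min\{s,s^2\}}$. The linear form $y^\top Gv$ is $C\|y\|/\sqrt n$-subgaussian. Take $s=C\sqrt{\eta\log(e/\eta)}$ and a union bound over $\frac14$-nets of size $9^{|R|}$.
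\end{proof}

There are at most $(e/\eta)^{\eta n}$ sets of size at most $\eta n$, and $(e/\eta)^{\eta n}\ge n$. So we may apply Lemma~\ref{lem:cav} simultaneously for $O(n)$ values of $\eta$, all pairs of such sets, and $O(1)$ choices of $N$ and $y$ per pair. The total failure probability is $o(1)$. We do this below without further comment.

\begin{proof}[Proof of (R1)]
For fixed unit vectors, $v^\top Xv'$ is $C/\sqrt n$-subgaussian. The same net and union bound give $\|X_{AB}\|\le C\sqrt{\delta\log(e/\delta)}$. With $R=A$ we have $(X^2)_{AA}=G^\top G+(X_{AA})^2$. Apply Lemma~\ref{lem:cav} with $N=\Id$, and take $C_0$ large.
\end{proof}

\begin{proof}[Proof of (R2) for Lipschitz denoisers]
Fix $A$, and let $(\tilde x,\tilde m)$ be the run of \eqref{eq:amp} in which each $\tilde m^t$ is set to zero on $A$. With $R=A$, the vector $\tilde m^t$ is a function of $X'$, and $\tilde x_A^{t+1}=G^\top\tilde m^t$. Since $\|\tilde m^t\|\le C\sqrt n$, Lemma~\ref{lem:cav} gives $\|\tilde x^{t+1}_A\|^2\le C|A|\log(en/|A|)$. By Lipschitz continuity and induction,
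\[
\|\tilde x^{t+1}-x^{t+1}\|\le C\max_{j\le t}\|m_A^j\|\le C\sqrt{|A|}+C\max_{j\le t}\|x_A^j\| .
\]
Now (R2) follows by induction on $t$.
\end{proof}

\begin{lemma}\label{lem:mom}
For polynomial denoisers, the $b_{tj}$ are bounded. For each fixed $p$, with probability $1-o(1)$ we have $\frac1n\sum_i|x_i|^p\le C_p$ and $|\av{\partial_jf_t(x)}-b_{tj}|\le n^{-1/3}$ for all $j\le t\le T$.
\end{lemma}
\begin{proof}
A \emph{tree polynomial} is a vector built from $\one$ by multiplication by $X$ and entrywise products. Its average is $1/n$ times a sum of monomials in $X$, indexed by the labellings of a fixed tree by $[n]$. A monomial has nonzero mean only if each entry in it appears at least twice. If it involves $j$ distinct entries, then its mean is $O(n^{-j})$, and by connectivity it uses at most $j+1$ labels. So the average has mean $O(1)$.

Two monomials have nonzero covariance only if they share an entry and each entry appears at least twice in their product. Their union is then connected, and the same count shows that the average has variance $O(1/n)$.

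By induction on $t$, the $b_{tj}$ are bounded, and every fixed polynomial in the iterates is a combination of tree polynomials with bounded coefficients. Apply Chebyshev's inequality.
\end{proof}

\begin{remark}[Empirical Onsager coefficients]\label{rem:emp}
Suppose AMP uses $\av{\partial_jf_t(x)}$ in place of $b_{tj}$. For polynomial denoisers, the same induction shows that each coefficient of the tree expansion changes by $O(n^{-1/2})$ in probability. This adds $O(1/n)$, in probability, to the errors in Theorem~\ref{thm:main}. For Lipschitz denoisers it adds $o(1)$ whenever the empirical coefficients converge to the $b_{tj}$.
\end{remark}

\section{Stability of AMP under sparse overrides}\label{app:stab}

This appendix proves (R3) and (R2) for polynomial denoisers, which completes the proof of Lemma~\ref{lem:reason}. We work on the events of Appendix~\ref{app:conc}. Fix $\delta\le\delta_0$ with $\delta n$ a positive integer, and let $M=\delta^{-\gamma}$. All overrides are at level $M$.

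Call a quantity \emph{moderate} if it is at most $M^C$, and \emph{negligible} if it is at most $M^C\delta^c$, where the exponents $C,c>0$ depend only on $k$ and $T$. A matrix is moderate or negligible if its operator norm is. We write $\approx$ for equality up to a negligible term. Only boundedly many estimates occur, so we can choose $\gamma$ so small that each negligible quantity is at most $M^{-k-1}$. We then choose $\delta_0$ so small that powers of $M$ absorb constants.

\subsection{Reference and cavity runs}

Let $(\bar x,\bar m)$ be the $\emptyset$-override, that is, clipped AMP on $X$. Clipped polynomials have moderate Lipschitz constants. By Lemma~\ref{lem:mom}, with $p$ large in terms of $\gamma$,
\[
\sum_{i:\,|x_i|>M/2}(1+|x_i|)^{2k}\le\delta^{10}n .
\]
Induction on $t$ therefore gives
\begin{equation}\label{eq:bar}
\|\bar x^t-x^t\|+\|\bar m^t-m^t\|\le\delta^4\sqrt n,\qquad \#\{i:|\bar x_i|>M-1\}\le\delta n .
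\end{equation}
For any set $R$ and any $R$-override, put $\bar\omega=\max_t\|(\tilde m^t-\bar m^t)_R\|$. The same induction gives
\begin{equation}\label{eq:crude}
\|\tilde x^t-\bar x^t\|+\|\tilde m^t-\bar m^t\|\le M^C\bar\omega,\qquad \bar\omega\le M^C\sqrt{|R|}.
\end{equation}

The \emph{cavity run} for $R$ is the $R$-override with $\tilde m^t_R=0$ for all $t$. In this run, $\tilde m^t$ and $\tilde x^t_{R^c}$ are functions of $X'$.

Let $D_{tj}=\diag(\partial_jf_t([\bar x]_M))$. Let $\mathcal D$ consist of the pairs $(D_{tj},b_{tj})$ and the pair $(\Id,1)$. For $(D,\beta)\in\mathcal D$, define $D'$ by the same formula as $D$, using the cavity run for $R$ and setting the entries in $R$ to zero. Then $D'$ is a function of $X'$, and both $D$ and $D'$ are moderate. By Lemma~\ref{lem:mom}, \eqref{eq:bar} and \eqref{eq:crude},
\begin{equation}\label{eq:D}
\av{D^2}\le C,\qquad \av D\approx\beta,\qquad \|D-D'\|_F^2\le M^C|R| .
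\end{equation}

\subsection{Restricted isometry for Wick products}

Given $(D_1,\beta_1),(D_2,\beta_2),\dots\in\mathcal D$, define the \emph{Wick products} by $W_0=D_0=\Id$, $W_1=X$ and
\[
W_{j+1}=XD_jW_j-\beta_jD_{j-1}W_{j-1}\qquad(j\ge1).
\]

\begin{lemma}\label{lem:wick}
For all $1\le r\le T$, all sequences from $\mathcal D$, and all $R$ with $|R|\le\delta^{1/2}n$:
\begin{enumerate}
\item[(a)] $P_RW_rP_R$ is negligible;
\item[(b)] $\|D_rW_rP_R\|^2\le\prod_{j=1}^r\av{D_j^2}$, up to a negligible additive term.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $r$, simultaneously for all sequences and all $R$. Define $V_j$ by the same recursion as $W_j$, but starting from $V_0=0$ and $V_1=\Id$. Then
\begin{equation}\label{eq:V}
V_j=W^+_{j-1}D_1\qquad(j\ge2),
\end{equation}
where $W^+$ denotes the Wick products of the shifted sequence $D_2,D_3,\dots$. Define $V_j'$ like $V_j$, using $X'$, the $D_j'$, and $V_1'=P_{R^c}$. These matrices are moderate, depend only on $X'$, and are supported on $R^c\times R^c$. We have $\|X-X'\|_F\le C\sqrt{|R|}$. Together with \eqref{eq:D}, this shows that
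\begin{equation}\label{eq:F}
n^{-1/2}\|D_jV_j-D_j'V_j'\|_F\ \text{ is negligible.}
\end{equation}

Apply Lemma~\ref{lem:cav} with $\eta=\delta^{1/8}$ and $N=V_j'^\top P_AV_j'$. It shows that $P_AV_j'G$ is negligible for every $A$ with $|A|\le\delta^{1/8}n$. By \eqref{eq:D}, the set of coordinates where $D_j$ and $D_j'$ differ by more than $\delta^{1/8}$ has size at most $M^C\delta^{1/4}n\le\delta^{1/8}n$. Treating this set and its complement separately, we get
\begin{equation}\label{eq:swap}
D_jV_j'G\approx D_j'V_j'G .
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
W_jP_R\approx V_j'G\qquad(1\le j\le r).
\end{equation}
For $j=1$ we have $XP_R=G+X_{RR}\approx G$ by (R1). Suppose the claim holds up to some $j<r$. Use \eqref{eq:swap} and the identity $XP_{R^c}=X'+G^\top$, and then Lemma~\ref{lem:cav} and \eqref{eq:F}. This gives
\[
XD_jW_jP_R\approx X'D_j'V_j'G+G^\top D_j'V_j'G\approx X'D_j'V_j'G+\tfrac1n\tr(D_jV_j)\,P_R .
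\]
If $j=1$, the last term is $\av{D_1}P_R\approx\beta_1P_R$. It cancels the term $\beta_1D_0W_0P_R$ in the recursion, leaving $W_2P_R\approx V_2'G$.

If $j\ge2$, every diagonal entry of $W^+_{j-1}$ is negligible, by the inductive hypothesis (a) applied to singletons. So $\frac1n\tr(D_jV_j)$ is negligible by \eqref{eq:V}. Also $D_{j-1}W_{j-1}P_R\approx D'_{j-1}V'_{j-1}G$ by \eqref{eq:claim} and \eqref{eq:swap}. Hence $W_{j+1}P_R\approx V'_{j+1}G$, which proves \eqref{eq:claim}.

Part (a) follows, since $P_RV_r'=0$. For (b), we may assume that $R$ is nonempty. Then \eqref{eq:claim}, \eqref{eq:swap}, Lemma~\ref{lem:cav} and \eqref{eq:F} give
\[
\|D_rW_rP_R\|^2\approx\|G^\top V_r'^\top D_r'^2V_r'G\|\approx\tfrac1n\|D_rV_r\|_F^2 .
\]
For $r=1$ the right side is $\av{D_1^2}$. For $r\ge2$ it is $\frac1n\sum_i(D_1)_{ii}^2\|D_rW^+_{r-1}e_i\|^2$, by \eqref{eq:V}. Apply the inductive hypothesis (b) to each singleton $\{i\}$.
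\end{proof}

\subsection{Proof of sparse stability and Gaussian tails}

\begin{proof}[Proof of (R3)]
Take an $R$-override with $|R|\le\delta n$. Define
\[
e^t=\tilde x^t-\bar x^t,\qquad \mu^t=\tilde m^t-\bar m^t,\qquad \zeta^t=\mu^t-\sum_{j=1}^tD_{tj}e^j .
\]
Thus $\zeta^t$ is the remainder after linearizing the denoiser. These vectors satisfy
\begin{equation}\label{eq:lin}
e^{t+1}=X\mu^t-\sum_{j=1}^tb_{tj}\mu^{j-1},\qquad \mu^t=\zeta^t+\sum_{j=1}^tD_{tj}e^j .
\end{equation}

\emph{Step 1: solving the linear system.} We claim that $e^t=\sum_{s<t}K_{ts}\zeta^s$, where $K_{ts}$ is a sum of Wick products, one for each chain $s+1=t_1<\dots<t_r=t$. The term for this chain is $W_r$, formed from the pairs $(D_j,\beta_j)=(D_{t_{j+1}-1,\,t_j},\,b_{t_{j+1}-1,\,t_j})$ for $j<r$.

By linearity we may suppose that only $\zeta=\zeta^s$ is nonzero. Then $e^{s+1}=X\zeta=W_1\zeta$. For $t>s$, \eqref{eq:lin} gives
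\[
e^{t+1}=\sum_{j=s+1}^t\big(XD_{tj}e^j-b_{tj}\mu^{j-1}\big).
\]
Inductively, $e^j=\sum W_r\zeta$ and $\mu^{j-1}=\sum D_{r-1}W_{r-1}\zeta$, where both sums run over the chains ending at $j$. By the Wick recursion, the $j$th summand above is the sum of $W_{r+1}\zeta$ over these chains extended by $t+1$. This proves the claim.

Each $K_{ts}$ is moderate. By Lemma~\ref{lem:wick} and \eqref{eq:D}, for all $|B|\le\delta^{1/2}n$ and $(D,\beta)\in\mathcal D$,
\begin{equation}\label{eq:K}
P_BK_{ts}P_B\ \text{ is negligible},\qquad \|DK_{ts}P_B\|\le C .
\end{equation}

\emph{Step 2: the remainders are essentially sparse.} Let
\[
B=R\cup\{i:|\bar x_i|>M-1\}\cup\{i:\max_t|e_i^t|>\delta^{1/8}\}.
\]
By \eqref{eq:bar} and \eqref{eq:crude}, $|B|\le2\delta n+M^C\delta^{3/4}n\le\delta^{1/2}n$. Outside $B$ neither run is clipped or overridden, so Taylor's theorem gives $|\zeta_i^t|\le M^C\delta^{1/8}\max_j|e_i^j|$. By \eqref{eq:crude}, $\|\zeta^t_{B^c}\|$ is a negligible multiple of $\bar\omega$, and $\|\zeta^t\|$ is a moderate multiple of $\bar\omega$.

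\emph{Step 3: conclusion.} By Steps 1 and 2 and the first part of \eqref{eq:K}, each $\|e^t_B\|$ is a negligible multiple of $\bar\omega$. On $B\setminus R$ both runs apply the same clipped denoiser, so
\[
\|\zeta_B^t\|\le\|\mu^t_R\|+M^C\max_j\|e_B^j\|\le2\bar\omega .
\]
The second part of \eqref{eq:K}, together with the bound on $\zeta^t_{B^c}$, now gives $\|De^t\|\le C\bar\omega$ for every $(D,\beta)\in\mathcal D$. Hence $\|e^t\|+\|\mu^t\|\le C\bar\omega$.

Finally, \eqref{eq:bar} shows that $\bar\omega\le\omega$, and that replacing $(\bar x,\bar m)$ by $(x,m)$ costs at most $\delta^4\sqrt n\le\delta\omega$. Since $R\subseteq B$, both bounds in (R3) follow.
\end{proof}

\begin{proof}[Proof of (R2) for polynomial denoisers]
Let $|A|=\delta n$. If $\delta>\delta_0$, use $\|x^t\|\le C\sqrt n$ from Lemma~\ref{lem:mom}. Otherwise apply (R3) to the cavity run for $R=A$. By \eqref{eq:bar} and the bound $\|\bar m^t\|_\infty\le CM^k$, we have $\omega\le M^{k+1}\sqrt{\delta n}$. So $\|(\tilde x^t-x^t)_A\|\le\sqrt{\delta n}$ and $\|\tilde m^t\|\le C\sqrt n$. Moreover $\tilde x_A^{t+1}=G^\top\tilde m^t$, where $\tilde m^t$ is a function of $X'$. Lemma~\ref{lem:cav} bounds the norm of this vector by $C\sqrt{\delta n\log(e/\delta)}$, and (R2) follows.
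\end{proof}

\end{document}
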